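\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short classification of torus bundles over surfaces]
{A short proof of the classification of orientable torus bundles over closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasuya and Noda classified the homomorphisms from a closed orientable surface group to
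$PSL(2;\Z)$ and to $SL(2;\Z)$ up to mapping classes, and deduced the classification of
orientable $T^2$-bundles over the surface. We give a short proof of these results that works
in every genus at once. The normal form of a monodromy is obtained by minimizing the number of
circles in a cut of the surface, without charts, Grushko's theorem, automorphisms of free groups
or handlebodies. Its lifts to $SL(2;\Z)$ are classified by their images and a cup product.
We also correct the number of orbits of lifts in one extreme case.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma_g$ is a closed oriented surface of genus $g\geq 0$ with a base point $z_0$,
and $\mathcal{M}_g$ is the mapping class group of orientation preserving diffeomorphisms of
$(\Sigma_g,z_0)$. Our purpose is to simplify the proof of the classification of orientable
$T^2$-bundles over $\Sigma_g$ due to Kasuya and Noda \cite{KN}. As in their work, a bundle
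isomorphism may move the base, and preserves the orientations of the base and of the fibers.

Such a bundle is built from a monodromy $\rho\colon\pi_1(\Sigma_g)\to SL(2;\Z)$ and a vector
$\bv\in\Z^2$ representing its Euler class. We denote it by $M(\rho;\bv)$ (see \S\ref{bundles}).
For a fixed monodromy, the classification is standard obstruction theory (see \cite{Ka05}).
The difficulty is to decide when two monodromies are \emph{equivalent}, where we write
$\rho\sim\rho'$ if $\rho'=\rho\circ f_*$ for some $f\in\mathcal{M}_g$. Sakamoto and Fukuhara
\cite{SF83} solved the problem for $g=1$, and Kasuya and Noda for all $g$.

We record a homomorphism $\rho$ by the tuple
$(\rho(\alpha_1),\rho(\beta_1),\dots,\rho(\alpha_g),\rho(\beta_g))$ of its values on the standard
generators of $\pi_1(\Sigma_g)$. The identity of a group is written $e$, and the identity
matrix $E_2$. The first step is the following theorem, which gives
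\cite[Theorems 1.1, 1.3 and 3.1]{KN} when combined with Kurosh's subgroup theorem.

\begin{theorem}\label{normal}
Let $G=\langle b_1\rangle*\dots*\langle b_r\rangle$ be a free product of nontrivial cyclic
groups, and $\rho\colon\pi_1(\Sigma_g)\to G$ an epimorphism. Then $r\leq g$ and
\[ \rho\sim(e,b_1,\dots,e,b_r,e,e,\dots,e,e). \]
\end{theorem}

In particular, any homomorphism $\pi_1(\Sigma_g)\to PSL(2;\Z)$ is equivalent to one in
\emph{normal form}:
\begin{equation}\label{nf}
\bar\rho=(e,b_1,\dots,e,b_g),\qquad \Im(\bar\rho)=\langle b_1\rangle*\dots*\langle b_g\rangle,
\end{equation}
where the orders of the $b_i$ belong to $\{\infty,3,2,1\}$ and do not increase with $i$.
Homomorphisms with the same image can be brought to the same normal form. Let $k$ be the number
of $b_i$ of infinite order. The lifts of $\bar\rho$ along the projection
$p\colon SL(2;\Z)\to PSL(2;\Z)$ are the tuples
\begin{equation}\label{lift}
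(\ve_1E_2,B_1,\dots,\ve_gE_2,B_g),\qquad \ve_i=\pm1,\quad p(B_i)=b_i.
\end{equation}

To tell them apart, we fix a homomorphism $\chi\colon SL(2;\Z)\to\Z_4$ with $\chi(-E_2)=2$.
To any homomorphism $\rho=(A_1,B_1,\dots,A_g,B_g)$ into $SL(2;\Z)$ we attach the map
\begin{equation}\label{w}
w_\rho\colon\Hom(\Im(\rho),\Z)\to\Z_4,\qquad
w_\rho(u)=\sum_{i=1}^g\bigl(\chi(A_i)u(B_i)-\chi(B_i)u(A_i)\bigr).
\end{equation}

\begin{theorem}\label{sl}
For homomorphisms $\rho_1,\rho_2\colon\pi_1(\Sigma_g)\to SL(2;\Z)$, conditions {\rm(i)} and
{\rm(ii)} below are equivalent. If $\rho_1$ and $\rho_2$ lift the same normal form \eqref{nf},
then these are also equivalent to {\rm(iii)}.
\begin{enumerate}
\item[(i)] $\rho_1\sim\rho_2$.
\item[(ii)] $\Im(\rho_1)=\Im(\rho_2)$ and $w_{\rho_1}=w_{\rho_2}$.
\item[(iii)] $\Im(\rho_1)=\Im(\rho_2)$, and $\rho_1$, $\rho_2$ have the same signs
$\ve_1,\dots,\ve_k$.
\end{enumerate}
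\end{theorem}

The list of orbits in \cite[Theorem 1.4]{KN} follows, with a correction when $k=g$
(Corollary~\ref{count} and Remark~\ref{correction}). Adding the Euler class, we arrive at the
main theorem, \cite[Theorem 1.5]{KN}.

\begin{theorem}[Kasuya--Noda]\label{main}
Every orientable $T^2$-bundle over $\Sigma_g$ is isomorphic to some $M(\rho_1;\bv_1)$ in which
$\rho_1=(\ve_1E_2,B_1,\dots,\ve_gE_2,B_g)$ lifts a normal form. Such a bundle is isomorphic to
$M(\rho_2;\bv_2)$ if and only if some $Q\in SL(2;\Z)$ has the following three properties.
\begin{enumerate}
\item $\Im(\rho_1)=Q\Im(\rho_2)Q^{-1}$.
\item $\rho_1\sim Q\rho_2Q^{-1}$.
\item $\bv_1-Q\bv_2$ belongs to $\sum_i(B_i-E_2)\Z^2$ if all $\ve_i$ equal $1$, and to
$2\Z^2+\sum_i(B_i-E_2)\Z^2$ otherwise.
\end{enumerate}
Moreover, {\rm(2)} may be replaced by the equality $w_{\rho_1}=w_{Q\rho_2Q^{-1}}$.
\end{theorem}

Here $\rho_2$ is arbitrary. In \cite{KN}, condition (2) is phrased as a comparison of two lifts
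of $p\circ\rho_1$. Given (1), Theorem~\ref{normal} moves $Q\rho_2Q^{-1}$ to such a lift, and
Theorem~\ref{sl}\,(iii) makes the comparison.

Let us explain what is simplified. Kasuya and Noda reach the normal form in three stages. They
factor the homomorphism through a handlebody by an induction using Kamada's charts. They then
normalize the resulting map of a free group by Grushko's theorem. Finally they realize the change
of basis on the surface, using Nielsen's generators and results of Griffiths and Suzuki on
handlebodies. We replace the three stages by one direct argument on the surface
(Lemma~\ref{split}). The point is to cut the surface according to a free splitting of the
\emph{image}, rather than of $PSL(2;\Z)$. The homomorphism is then surjective, and this forces a
minimal cut to be a single circle. For the lifts, the finite orders are handled together, and the
proof that the signs are invariant \cite[Proposition 5.6]{KN} becomes an evaluation of \eqref{w}.
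Apart from textbook topology, we quote only the presentation of $SL(2;\Z)$, Kurosh's theorem and
the homotopy type of $\Diff_+(T^2)$. All three are also used in \cite{KN}.

The method of Lemma~\ref{split} is Stallings' binding tie argument, from his proofs of Grushko's
theorem \cite{St65} and of Kneser's conjecture (see \cite[Chapter 7]{He76}). We run it in
dimension two, where a standard finger move makes the tie embedded, and we claim no novelty for
the statement of the lemma. For free $G$, Theorem~\ref{normal} is found in the work of
Grigorchuk, Kurchanov and Zieschang \cite{GKZ92}; see \cite{MM} for an approach by systems of
curves. Reznikov \cite[Theorems 3.3 and 4.2]{Re} treats the factorization through a handlebody for
free products of cyclic groups. He also obtains by transversality a decomposition, which he
attributes to Rosenberger, whose pieces are circles or map to \emph{conjugates} of the free
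factors. The map $w_\rho$ is read off from the class $\rho_*[\Sigma_g]\in H_2(\Im(\rho);\Z)$,
which classifies epimorphisms after stabilization \cite{Li85,Zi87}. The sign changes in
Lemma~\ref{moves} are those of \cite[Propositions 5.2 and 5.3]{KN}, and the idea of detecting
$-E_2$ in an abelian quotient of $SL(2;\Z)$ also comes from that paper.

The paper is arranged as follows.
\begin{itemize}
\item \S\ref{prelim} lists the classical facts we use, and \S\ref{psl} proves
Theorem~\ref{normal}.
\item \S\ref{bundles} deals with the Euler class, and \S\ref{final} proves Theorems~\ref{sl}
and~\ref{main}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Facts from group theory}
We refer to \cite[Chapter I]{Se80}. One has
\[ SL(2;\Z)=\langle s,t\mid s^4,\ s^2t^{-3}\rangle,\qquad s^2=-E_2. \]
Hence $\chi(s)=1$, $\chi(t)=2$ defines a homomorphism to $\Z_4$ with $\chi(-E_2)=2$, and
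$PSL(2;\Z)\cong\Z_2*\Z_3$. Kurosh's theorem states that a subgroup of a free product is the free
product of a free group and of conjugates of subgroups of the factors. So a finitely generated
subgroup of $PSL(2;\Z)$ is a free product of finitely many cyclic groups of orders $\infty$, $3$
and $2$. This is how Theorem~\ref{normal} yields the normal form \eqref{nf}.

\subsection{Mapping classes of $\Sigma_g$}
Fix a disk $D\subset\Sigma_g$ with $z_0\in\partial D$, and put
$\Sigma_g^\circ=\Sigma_g\setminus\operatorname{Int}D$. This surface deformation retracts to the
bouquet of the loops $\alpha_i,\beta_i$, and its boundary represents
$[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]$, where $[x,y]=xyx^{-1}y^{-1}$. We need five standard
facts (see \cite{FM12}). In them, $(x_1,y_1,\dots,x_g,y_g)$ is a homomorphism to any group.
\begin{enumerate}
\item[(M1)] An orientation preserving diffeomorphism of $\Sigma_g$ is isotopic to one that is the
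identity near $D$. If it fixes $z_0$, the isotopy can be chosen to fix $z_0$.
\item[(M2)] Suppose that a circle through $z_0$ divides $\Sigma_g$ into surfaces $S_1$ and $S_2$
of genera $h$ and $g-h$, where $0\leq h\leq g$. By the classification of surfaces, some
$f\in\mathcal{M}_g$ takes $\alpha_i,\beta_i$ to loops in $S_1$ for $i\leq h$, and to loops in
$S_2$ for $i>h$.
\item[(M3)] If $[x_1,y_1]\cdots[x_h,y_h]=e$, then the first $h$ pairs and the last $g-h$ pairs
define homomorphisms of $\pi_1(\Sigma_h)$ and $\pi_1(\Sigma_{g-h})$. Replacing either block by an
equivalent one gives an equivalent tuple. Indeed,
$\Sigma_g=\Sigma_h^\circ\cup\Sigma_{g-h}^\circ$, and a diffeomorphism as in (M1) extends by the
identity.
\item[(M4)] Dehn twists in the $i$-th handle replace $(x_i,y_i)$ by $(x_iy_i^n,y_i)$ or by
$(x_i,y_ix_i^n)$, for any $n\in\Z$, and keep the other pairs.
\item[(M5)] For $g\geq1$, every homomorphism $\pi_1(\Sigma_g)\to\Z$ is equivalent to some
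$(0,d,0,\dots,0)$. This is because $\mathcal{M}_g\to Sp(2g;\Z)$ is onto
\cite[Theorem 6.4]{FM12} and $Sp(2g;\Z)$ is transitive on primitive vectors.
\end{enumerate}

\section{Normal forms in $\Hom(\pi_1(\Sigma_g),PSL(2;\Z))$}\label{psl}

We first split an epimorphism onto a free product along one circle. Theorem~\ref{normal} then
reduces to the case of a cyclic group.

\begin{lemma}\label{split}
Any epimorphism $\rho\colon\pi_1(\Sigma_g)\to G_1*G_2$ is equivalent to a tuple whose first $h$
pairs lie in $G_1$ and whose other pairs lie in $G_2$, for some $0\leq h\leq g$.
\end{lemma}

\begin{proof}
Let $X_j$ be a connected based CW complex with fundamental group $G_j$. A \emph{cut} consists of
compact, possibly disconnected subsurfaces $S_1,S_2$ and a map
$\phi\colon\Sigma_g\to X_1\vee X_2$ such that
\begin{gather*}
\Sigma_g=S_1\cup S_2,\qquad z_0\in C:=S_1\cap S_2=\partial S_1=\partial S_2,\\
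\phi(S_1)\subset X_1,\qquad \phi(S_2)\subset X_2,\qquad \phi_*=\rho.
\end{gather*}
To see that cuts exist, join the base points of $X_1$ and $X_2$ by an interval. Realize $\rho$ by
a map to this space that sends $z_0$ to the midpoint and is transverse to it. Then take the
preimages of the two halves, and collapse the interval.

Choose a cut for which $C$ has the fewest circles. If $C$ is a single circle, the lemma follows
from (M2). Suppose that it is not. A path with both ends on $C$ is sent by $\phi$ to a based loop,
whose class in $G_1*G_2$ we call the \emph{value} of the path. Paths inside $C$ have value $e$.
A \emph{tie} is a path of value $e$ joining two different circles of $C$.

\emph{Step 1: some tie lies in $S_1$ or in $S_2$.}
Take a path from $z_0$ to another circle of $C$. Since $\rho$ is onto, we can precede it by a loop
of the inverse value, and this gives a tie. Once transverse to $C$, it is a product
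$\gamma_1\cdots\gamma_n$ of paths with ends on $C$, each lying in $S_1$ or in $S_2$. Among all
ties so decomposed, take one with $n$ least, and suppose that $n\geq2$. Consecutive pieces cannot
be merged, so their values lie alternately in $G_1$ and $G_2$. As the product of the values is
$e$, some $\gamma_i$ has value $e$. By minimality $\gamma_i$ is not a tie, so its ends lie on one
circle. Replace it by a path in that circle, and merge this path with a neighboring piece. This
lowers $n$, which is impossible. Thus $n=1$, and we have a tie $\gamma$ lying in, say, $S_1$.

\emph{Step 2: the tie can be embedded.}
Put $\gamma$ in general position in $S_1$, so that it misses $z_0$, meets $C$ only at its ends,
and has finitely many transverse double points. Let $c$ be the circle on which it starts. Let $q$
be the first double point along $\gamma$, and $\delta$ the embedded initial segment from $c$ to
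$q$. Reroute the second passage through $q$ along the frontier of a thin neighborhood of
$\delta\cup c$ in $S_1$: it now runs down one side of $\delta$, around $c$, and up the other side.
This removes the double point $q$. It creates no new one, since $q$ was the first and $\gamma$
does not end on $c$. Up to homotopy we have inserted a conjugate of $c^{\pm1}$, so the value is
still $e$. After finitely many repetitions, $\gamma$ is an embedded arc.

\emph{Step 3: surgery.}
Let $N\subset S_1$ be a thin band along $\gamma$, missing $z_0$. The loop $\phi\circ\gamma$ is
null-homotopic in $X_1$, because $G_1$ injects into $G_1*G_2$. Since $C\cup N$ deformation
retracts to $C\cup\gamma$, the homotopy extension property lets us deform
$\phi|_{S_1}\colon S_1\to X_1$, relative to $C$, until it sends $N$ to the base point. Now transfer
$N$ from $S_1$ to $S_2$. The result is a cut in which two circles of $C$ have been joined into
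one. This contradicts the choice of the cut.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{normal}}]
First let $G=\langle b\rangle$ be cyclic and nontrivial, so that $g\geq1$. Since
$H_1(\Sigma_g;\Z)$ is free abelian, $\rho$ lifts along the map $\Z\to G$, $1\mapsto b$. By (M5) we
get $\rho\sim(e,b^d,e,\dots,e)$. Here $b^d$ generates $G$, so (M4) allows the changes
\[ (e,b^d)\to(b,b^d)\to(b,b)\to(e,b) \]
of the first pair. This proves the case $r=1$, and the case $r=0$ is trivial.

For $r\geq2$, apply Lemma~\ref{split} with $G_1=\langle b_1\rangle$ and
$G_2=\langle b_2\rangle*\dots*\langle b_r\rangle$. Composing with the retractions $G\to G_j$, we
see that each of the two blocks satisfies the surface relation and generates its factor. By (M3)
and the cyclic case, we may take the first block to be $(e,b_1,e,\dots,e)$. The last $g-1$ pairs
of the whole tuple now define an epimorphism $\pi_1(\Sigma_{g-1})\to G_2$. We conclude by (M3) and
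induction on $r$.
\end{proof}

\section{Orientable $T^2$-bundles and their Euler classes}\label{bundles}

The content of this section is known (\cite{SF83}, \cite{Ka05}, \cite[\S4]{KN}). We include a
direct proof of what we need.

\subsection{The bundles $M(\rho;\bv)$}\label{model}
Let $M(\rho)\to\Sigma_g$ be the flat bundle of groups with fiber $T^2=\R^2/\Z^2$ and monodromy
$\rho$. The flat structure identifies its restriction to $D$ with $D\times T^2$. Write
$\partial D=\R/\Z$. For $\bv\in\Z^2$, the bundle $M(\rho;\bv)$ is obtained by gluing
$M(\rho)|_{\Sigma_g^\circ}$ to $D\times T^2$ by the map
\[ (\theta,x)\mapsto(\theta,x+\theta\bv)\qquad(\theta\in\partial D,\ x\in T^2). \]
For $\rho=(A_1,B_1,\dots,A_g,B_g)$ and $\bv=(m,n)$, this is the bundle
$M(A_1,B_1,\dots,A_g,B_g;m,n)$ of \cite{KN}.

The inclusion of the affine group $T^2\rtimes SL(2;\Z)$ in $\Diff_+(T^2)$ is a homotopy
equivalence \cite{EE69}. Therefore every orientable $T^2$-bundle has an affine structure, and
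affine bundles that are isomorphic over $\mathrm{id}_{\Sigma_g}$ are so by a fiberwise affine map.
An affine bundle has sections over $\Sigma_g^\circ$ and over $D$, since these retract to graphs.
Each section identifies the bundle, over its domain, with the linear part $M(\rho)$. Along
$\partial D$ the two identifications differ by a loop of translations, which is homotopic to
$\theta\mapsto\theta\bv$ for some $\bv$. Hence every orientable $T^2$-bundle is isomorphic to some
$M(\rho;\bv)$.

If a diffeomorphism $f$ of $\Sigma_g$ is the identity near $D$, the construction gives
\begin{equation}\label{pullback}
f^*M(\rho;\bv)=M(\rho\circ f_*;\bv).
\end{equation}

\subsection{Bundle isomorphisms}

\begin{prop}\label{euler}
Let $\rho_1=(A_1,B_1,\dots,A_g,B_g)$ satisfy $A_iB_i=B_iA_i$ for all $i$, and put
\[ L=\sum_{i=1}^g\bigl((A_i-E_2)\Z^2+(B_i-E_2)\Z^2\bigr). \]
Then $M(\rho_1;\bv_1)\cong M(\rho_2;\bv_2)$ if and only if $\rho_1\sim Q\rho_2Q^{-1}$ and
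$\bv_1-Q\bv_2\in L$ for some $Q\in SL(2;\Z)$.
\end{prop}

\begin{proof}
Isotopic diffeomorphisms give isomorphic pullbacks. So, by (M1) and \eqref{pullback} applied to
$\rho_2$, it suffices to prove the statement for isomorphisms over the identity, with $=$ in place
of $\sim$. We may take these to be affine.

The linear part of an affine isomorphism $M(\rho_2;\bv_2)\to M(\rho_1;\bv_1)$ is a matrix $Q$ with
$\rho_1=Q\rho_2Q^{-1}$. The isomorphism has the form $x\mapsto Qx+\sigma$ over $\Sigma_g^\circ$
and $x\mapsto Qx+\tau$ over $D$, where $\sigma$ is a section of $M(\rho_1)|_{\Sigma_g^\circ}$ and
$\tau$ is a map $D\to T^2$. Two maps of this form fit together exactly when
\[ \tau(\theta)=\sigma(\theta)+\theta(\bv_1-Q\bv_2)\qquad(\theta\in\partial D). \]
Given $\sigma$, such a $\tau$ exists if and only if the loop $\sigma|_{\partial D}$ has class
$Q\bv_2-\bv_1$ in $\pi_1(T^2)=\Z^2$. It remains to show that the classes of the loops
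$\sigma|_{\partial D}$ make up $L$.

The zero section identifies the fundamental group of $M(\rho_1)|_{\Sigma_g^\circ}$ with
$\Z^2\rtimes_{\rho_1}\pi_1(\Sigma_g^\circ)$. After a homotopy, $\sigma$ vanishes at $z_0$, and then
$\sigma_*(\alpha_i)=(\bx_i,\alpha_i)$ and $\sigma_*(\beta_i)=(\by_i,\beta_i)$. All choices of
$\bx_i,\by_i\in\Z^2$ occur, since $\Sigma_g^\circ$ deformation retracts to the bouquet of these
loops. As $[A_i,B_i]=E_2$, we have
\[ [(\bx_i,\alpha_i),(\by_i,\beta_i)]
=\bigl((A_i-E_2)\by_i-(B_i-E_2)\bx_i,\ [\alpha_i,\beta_i]\bigr), \]
and the first components add when these commutators are multiplied. So the class of
$\sigma|_{\partial D}$ is, up to the orientation of $\partial D$, the sum
$\sum_i\bigl((A_i-E_2)\by_i-(B_i-E_2)\bx_i\bigr)$. This ranges over $L$.
\end{proof}

\section{Classification of monodromies and of $T^2$-bundles}\label{final}

\subsection{Lifts to $SL(2;\Z)$}
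Two kinds of sign change suffice.

\begin{lemma}\label{moves}
The following operations, each of which alters a single entry, preserve the equivalence class of
$\rho=(\ve_1E_2,B_1,\dots,\ve_gE_2,B_g)$.
\begin{enumerate}
\item[(a)] Replacing $\ve_i$ by $-\ve_i$, provided that $-E_2$ is a power of $B_i$.
\item[(b)] Replacing any $B_j$ by $-B_j$, provided that $\ve_i=-1$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both (a) and the case $\ve_j=-1$ of (b) are instances of (M4). Suppose that $\ve_j=1$ and
$\ve_i=-1$. Let $c$ be a simple closed curve, missing $z_0$, which is a band sum of disjoint curves
parallel to $\alpha_i$ and $\alpha_j$. It is freely homotopic to a product of a conjugate of
$\alpha_i^{\pm1}$ and a conjugate of $\alpha_j^{\pm1}$, so $\rho(c)=-E_2$. The Dehn twist about $c$
inserts a copy of $c^{\pm1}$ into a loop $\gamma$ at each crossing with $c$. Since $-E_2$ is
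central, it multiplies $\rho(\gamma)$ by $(-1)^{c\cdot\gamma}$. As $c$ is homologous to
$\alpha_i+\alpha_j$ modulo $2$, only $B_i$ and $B_j$ change sign. We then restore $B_i$ by (M4).
\end{proof}

Now let $\rho$ be a lift \eqref{lift} of a normal form. For $i>k$, let $n_i\in\{1,2,3\}$ be the
order of $b_i$, so that $B_i^{n_i}=\pm E_2$. If $n_i$ is odd, the two lifts $\pm B_i$ give opposite
signs. If $n_i=2$, both give $-E_2$, because $\pm E_2$ are the only solutions of $B^2=E_2$ in
$SL(2;\Z)$. We also have
\begin{equation}\label{section}
-E_2\notin\Im(\rho)\iff \ve_i=1\text{ for all }i,\text{ and }B_i^{n_i}=E_2\text{ for all }i>k.
\end{equation}
The implication $\Rightarrow$ is clear. Conversely, under the conditions on the right,
$b_i\mapsto B_i$ defines a homomorphism of the free product $\Im(\bar\rho)$ onto $\Im(\rho)$. It is
a section of $p$, so $p$ is injective on $\Im(\rho)$.

\begin{proof}[{\bf Proof of Theorem~\ref{sl}}]
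(i)$\Rightarrow$(ii). The element $w_\rho(u)$ is the cup product of
$\chi\circ\rho\in H^1(\Sigma_g;\Z_4)$ and $u\circ\rho\in H^1(\Sigma_g;\Z)$, evaluated on the
fundamental class. Hence $w_\rho$, like $\Im(\rho)$, is invariant under $\mathcal{M}_g$.

If the images agree, Theorem~\ref{normal} lets us replace $\rho_1$ and $\rho_2$ by equivalent
homomorphisms that lift the same normal form. So it remains to prove
(ii)$\Rightarrow$(iii)$\Rightarrow$(i) for two such lifts with a common image $H$.

(ii)$\Rightarrow$(iii). For $i\leq k$, let $u_i\colon H\to\Z$ be $p$ followed by the exponent sum
of $b_i$. For either lift $\rho$, formula \eqref{w} reads $w_\rho(u_i)=\chi(\ve_iE_2)$, and this
determines $\ve_i$.

(iii)$\Rightarrow$(i). If $-E_2\notin H$, then $p$ is injective on $H$, and so $\rho_1=\rho_2$.
Suppose that $-E_2\in H$. We modify each lift without touching $\ve_1,\dots,\ve_k$. By
\eqref{section}, either some $\ve_i$ is already $-1$, or we can make it so by applying (a) with
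some $i>k$. From then on (b) is available. For each $i>k$ with $\ve_i=1$, use (b) to arrange that
$B_i^{n_i}=-E_2$, and then (a) to make $\ve_i=-1$. The two lifts now have the same
$\ve_1,\dots,\ve_g$, not all equal to $1$. They differ only in the signs of the $B_j$, so they are
equivalent by (b).
\end{proof}

\begin{corollary}\label{count}
The lifts of a normal form \eqref{nf} fall into equivalence classes as follows.
\begin{enumerate}
\item Those whose image contains $-E_2$ are classified by $(\ve_1,\dots,\ve_k)$. All $2^k$ values
occur if $k<g$, and all except $(1,\dots,1)$ occur if $k=g$.
\item If some $b_i$ has order $2$, there are no other lifts. Otherwise there are exactly $2^k$
others, one for each choice of $B_1,\dots,B_k$, and they are pairwise inequivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
The lifts in (1) all have image $p^{-1}(\Im(\bar\rho))$, so Theorem~\ref{sl} classifies them. If
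$k<g$, any value is realized by taking $\ve_g=-1$. If $k=g$, we use \eqref{section}. The lifts in
(2) are listed by \eqref{section}, since $B_i^{n_i}=E_2$ holds for no lift of $b_i$ when $n_i=2$,
and for exactly one when $n_i$ is odd. Each of them is determined by its image, on which $p$ is
injective, so no two are equivalent.
\end{proof}

\begin{remark}\label{correction}
When no $b_i$ has order $2$, the total given in \cite[Theorem 1.4]{KN} is $2^{k+1}$. For $k=g$ it
should be $2^{k+1}-1$. For instance, if $g=1$ and $B$ has infinite order, the four lifts
$(\pm E_2,\pm B)$ form three classes, since $(-E_2,B)\sim(-E_2,-B)$ by (M4). The main theorem of
\cite{KN} is not affected.
\end{remark}

\subsection{The main theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
By \S\ref{model}, any orientable $T^2$-bundle is isomorphic to some $M(\rho;\bv)$. By
Theorem~\ref{normal}, (M1) and \eqref{pullback}, we may take $p\circ\rho$ to be in normal form.
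This is the first assertion.

Next apply Proposition~\ref{euler} with $A_i=\ve_iE_2$. The group $(A_i-E_2)\Z^2$ is $0$ if
$\ve_i=1$ and $2\Z^2$ if $\ve_i=-1$, so $L$ is the group in (3). Hence the two bundles are
isomorphic if and only if some $Q$ satisfies (2) and (3). Finally, by Theorem~\ref{sl}, condition
(2) holds if and only if (1) holds and $w_{\rho_1}=w_{Q\rho_2Q^{-1}}$.
\end{proof}

\end{document}
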